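\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm,physics}
\newcommand{\nb}{\bar n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\MSE}{\mathrm{MSE}}

\begin{document}

\title{Optimal Single-Shot Displacement Sensing with Spin-Boson States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many displacement signals, such as a photon recoil, occur once and must be estimated from one measurement.
However, the optimality of spin-boson sensors has so far been judged by the quantum Cram\'er-Rao bound, which describes many repetitions of the same signal.
We determine the exact single-shot limit for $N$ spins and one bosonic mode of mean occupation $\nb$, over all reference states and measurements and for displacements of any size.
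At large $\nb$, the optimal mean squared error is the smallest zero of the Laguerre polynomial of degree $2^N$. We prove that $\log_2\nb+O(1)$ spins are necessary and sufficient to match two-mode squeezing to within any fixed relative accuracy.
The optimal states have the same quantum Fisher information as spin-dependent squeezed states, whose single-shot error we show is bounded away from zero.
We also give explicit protocols, based on spin-dependent forces, that asymptotically reach the Heisenberg limit in one shot, including its prefactor. One of them starts from unentangled spins and loses only an $N$-independent factor to spin dephasing.
Possible applications include resolving individual scattering events in trapped-ion crystals.
\end{abstract}

\maketitle

\section{Introduction}

A force that acts briefly on an oscillator leaves behind a displacement in phase space, and reading out this displacement is the basis of many precision experiments. Trapped ions, for example, have detected single scattered photons~\cite{Hempel} and weak electric fields~\cite{Gilmore}, and have been proposed as targets for millicharged dark matter~\cite{Budker}. In a scattering event the size and direction of the kick are random, and the next event does not repeat it. A sensor that resolves individual events therefore has a single shot.

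Non-classical reference states can lower the estimation error from the standard quantum limit (SQL) to \emph{Heisenberg scaling}, $\propto1/\nb$, where $\nb$ is the mean occupation of the mode. Examples include Fock states~\cite{Wolf}, phase-randomized squeezed states~\cite{Gorecki}, grid states~\cite{Duivenvoorden,Valahu} and two-mode squeezed states~\cite{Genoni,Bradshaw}. Bond \emph{et al.}~\cite{Bond} recently added spin-dependent squeezed (SDS) states of one mode and $N$ spins to this list. They proved that the quantum Cram\'er-Rao bound (QCRB) of these states is $1/(8\nb+4)$ for the displacement's amplitude and $1/(4\nb+2)$ for its two components, the smallest values allowed at that occupation.

However, these values are the same for every $N$, and the QCRB only probes how well neighboring signals can be distinguished. Less is known about a single shot. Two-mode squeezing works for signals of any size~\cite{Genoni}, but keeps a second mode as an infinite-dimensional memory. Without a memory, Hanamura \emph{et al.}~\cite{Hanamura} found the best Gaussian strategy for a Gaussian prior, showed that non-Gaussian states beat it for narrow priors, and proved a bound for all states at one prior width. Grid states are limited to a unit cell. Chakraborty and Albert~\cite{Chakraborty} showed that entanglement with a qudit enlarges this cell, and other recent schemes extend the range by letting the signal act repeatedly~\cite{Abdullah,Mentesoglu}. To our knowledge, the best single-shot precision that $N$ spins allow has not been determined.

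Here, we find this precision exactly, together with states and measurements that attain it. The main step is a lower bound for Gaussian priors that holds for all reference states, at any occupation. It shows that each additional spin is worth about $3$~dB until the Heisenberg limit is reached, and that SDS states cannot provide this gain. The optimal states retain the QCRB of SDS states, and so are optimal in both senses. We then give protocols built from spin-dependent forces, prove a speed limit for their preparation, and bound their error under spin dephasing and motional heating. All results are analytic, and the proofs are given in the Supplemental Material.

\section{Displacement sensing}

Consider a bosonic mode $\hat a$ and $N$ spins-$1/2$, and let $d=2^N$. The results of this section also hold with $d=N+1$ for spins confined to the symmetric subspace. A \emph{protocol} has three steps:
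\begin{enumerate}
\item[(i)] A reference state of the mode and the spins is prepared. It may be drawn at random, with a classical label that is known at readout. Its occupation, averaged over the label, is at most $\nb$.
\item[(ii)] The signal $\hat D(\beta)=\exp(\beta\hat a^\dagger-\beta^*\hat a)$ acts once, with $\beta=\beta_{\rm re}+i\beta_{\rm im}$ unknown.
\item[(iii)] An arbitrary measurement returns an estimate $\tilde\beta$. No outcomes are discarded.
\end{enumerate}
Further modes and spins may be used in steps (i) and (iii). Only the $N$ spins store quantum information alongside the mode during step (ii).

We quantify performance by the mean squared error, $\MSE(\beta)=\Ex|\tilde\beta-\beta|^2$, and do not assume that the estimate is unbiased. Optimizing over all protocols defines the worst-case and the average error,
\begin{align}
\cR=\inf\,\sup_{\beta\in\mathbb C}\MSE(\beta),\qquad
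\cB(\sigma)=\inf\int\frac{d^2\beta}{\pi\sigma^2}\,e^{-|\beta|^2/\sigma^2}\,\MSE(\beta),
\end{align}
where $\sigma$ is the typical size of the signal. Clearly $\cR\geq\cB(\sigma)$.

Two benchmarks will be useful. Heterodyne detection of a displaced vacuum gives $\MSE=1$, which is the single-shot SQL. Writing $\nb=\sinh^2r$, every protocol with any number of spins obeys (Sec.~\ref{sm:HL})
\begin{align}
\cB(\sigma)\geq\cB_\infty(\sigma)\equiv\frac{1}{e^{2r}+\sigma^{-2}},\qquad
\cR\geq e^{-2r}=\big(\sqrt{\nb+1}-\sqrt{\nb}\big)^2. \label{eq:HL}
\end{align}
These are the errors of a two-mode squeezed state~\cite{Genoni}, and we refer to them as the Heisenberg limit. Since $4\nb+1\leq e^{2r}<4\nb+2$, the limit $e^{-2r}$ lies strictly above the QCRB of Ref.~\cite{Bond} and approaches it at large $\nb$.

\subsection{Spin-dependent squeezed states}

We first examine the reference states of Ref.~\cite{Bond},
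\begin{align}
\ket{\psi_{\rm SDS}}=\sum_{m=-N/2}^{N/2}w_m\,e^{\zeta m(\hat a^2-\hat a^{\dagger2})/2}\ket0_b\ket m_s ,
\end{align}
where $\ket m_s$ are Dicke states and $\zeta$ is real. Each branch is narrow along one quadrature and wide along the other. Over many repetitions the branches supply both components of $\beta$, but in one shot one component remains uncertain. As we show in Sec.~\ref{sm:SDS}, the average error of any measurement on these states satisfies
\begin{align}
\cB_{\rm SDS}(\sigma)\geq\frac{1}{16e\,\big(e^{-2z}+\tfrac12\sigma^{-2}\big)} . \label{eq:SDS}
\end{align}
This holds with $z=0$ for all $N$, $\zeta$ and $w_m$. For a Greenberger--Horne--Zeilinger (GHZ) spin state, including the single-spin case, it holds with $z=|\zeta|N/2$, where $\nb=\sinh^2z$.

SDS states therefore do not follow Heisenberg scaling at any fixed prior width. For GHZ spin states the worst-case error is at least $\nb/(4e)$, which grows with the squeezing.

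\subsection{Multi-parameter displacement sensing}

Next, we optimize over all protocols. The answer is expressed through
\begin{align}
\cE_d(\nb)=\min\Big\{\sum_{k=0}^{d-1}(k+1)(c_k-c_{k+1})^2:\ c_k\geq0,\ c_d=0,\ \sum_kc_k^2=1,\ \sum_kk\,c_k^2\leq\nb\Big\}. \label{eq:E}
\end{align}
Our main result is that, for every $N\geq0$, $\nb\geq0$ and $\sigma>1$,
\begin{align}
\frac{\cE_d(\nb)-\sigma^{-2}}{1-\sigma^{-4}}\leq\cB(\sigma)\leq\frac{\cE_d(\nb)}{1+\cE_d(\nb)\,\sigma^{-2}},
\qquad\text{and}\qquad
\cR=\cE_d(\nb). \label{eq:main}
\end{align}

The lower bound is proved in Secs.~\ref{sm:EPR} and~\ref{sm:main}, and rests on the following idea. A Gaussian random displacement with $\sigma>1$ breaks entanglement. Two distant parties, one holding the mode and the other the spins, can therefore run the sensor using only classical communication. We arrange this so that an accurate estimate leaves them with strong Einstein--Podolsky--Rosen (EPR) correlations. Such correlations are limited, because all of the parties' entanglement started in a system of dimension $d$. For this last step we use the rearrangement inequality of Giedke \emph{et al.}~\cite{Giedke}. Related Schmidt-number limits for channels were studied by Namiki~\cite{Namiki}.

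The minimum in Eq.~\ref{eq:E} is found in Sec.~\ref{sm:poly}. For $\nb\geq d-1$ the occupation plays no role, and $c_k\propto L_k(x_d)$, where $x_d$ is the smallest zero of the Laguerre polynomial $L_d$. Then
\begin{align}
\cR=x_d,\qquad\frac1d\leq x_d\leq\frac{3}{2d+1},\qquad d\,x_d\rightarrow1.4458\ldots\quad(d\rightarrow\infty). \label{eq:Laguerre}
\end{align}
For $N=0,1,2,3$ this gives $\cR=1$, $2-\sqrt2$, $0.323$ and $0.170$. The error falls as $2^{-N}$, a many-body enhancement that the QCRB does not register. When the occupation constraint is active, the Laguerre polynomials are replaced by Meixner polynomials. Once $d$ exceeds $\nb$, the error converges exponentially to the Heisenberg limit,
\begin{align}
e^{-2r}\leq\cE_d(\nb)\leq\frac{e^{-2r}}{1-4e^{-d/(2\nb+2)}}, \label{eq:conv}
\end{align}
where the upper bound applies when its denominator is positive. Together with $\cE_d\geq1/d$, this shows that $N=\log_2\nb+O(1)$ spins are necessary and sufficient to reach $e^{-2r}$ within any fixed relative accuracy.

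\subsubsection*{Measurement protocol}

Let $\ket k_s$ be $d$ orthonormal spin states, such as the $\hat\sigma^z$ basis states. An optimal reference state is
\begin{align}
\ket{\psi_{\rm opt}}=\sum_{k=0}^{d-1}c_k\ket k_b\ket k_s, \label{eq:opt}
\end{align}
with $c_k$ the minimizer of Eq.~\ref{eq:E}. After the signal, we transfer $\ket k_s$ to the $k$th Fock state of a readout mode $\hat b$. We then measure the commuting real and imaginary parts of $\hat a-\hat b^\dagger$, which is a covariant measurement in the sense of Holevo~\cite{Holevo}. The outcome is $\beta$ plus an error of zero mean whose distribution is independent of $\beta$. Thus
\begin{align}
\MSE(\beta)=\big\|(\hat a-\hat b^\dagger)\textstyle\sum_kc_k\ket{k,k}\big\|^2=\sum_k(k+1)(c_k-c_{k+1})^2=\cE_d(\nb)
\end{align}
for every $\beta$. Rescaling the outcome by $\sigma^2/(\sigma^2+\cE_d)$ gives the upper bound on $\cB$ in Eq.~\ref{eq:main}.

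\subsubsection*{Signals of finite range}

Without spins, $\cE_1=1$ and the two bounds in Eq.~\ref{eq:main} coincide,
\begin{align}
\cB(\sigma)=\frac{\sigma^2}{1+\sigma^2}\qquad(N=0,\ \sigma>1). \label{eq:N0}
\end{align}
No single-mode state, at any occupation, then improves on the vacuum. Ref.~\cite{Hanamura} obtained this value for Gaussian strategies, and as a bound for all states at $\sigma=1$. It also showed that squeezing does better for $\sigma<1$, so the threshold in Eq.~\ref{eq:N0} is sharp.

With spins, a narrow prior reduces the number that is needed. Combining the enlarged unit cell of Ref.~\cite{Chakraborty} with two-mode squeezing, we find in Sec.~\ref{sm:range} that
\begin{align}
\cB(\sigma)\leq\cB_\infty(\sigma)+(2\pi d+8\Sigma)\,e^{-\pi d/(4\Sigma)},\qquad\Sigma=\sigma^2+e^{-2r}. \label{eq:grid}
\end{align}
Fix $0<\epsilon\leq1$, and let $N^*$ be the least $N$ for which $\cB\leq(1+\epsilon)\cB_\infty$. For $\nb\geq3$ and $\sigma>1$,
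\begin{align}
\log_2\min(\nb,\sigma^2)-1\leq N^*\leq\log_2\min(\nb,\sigma^2)+\log_2\ln\nb+O_\epsilon(1). \label{eq:Nstar}
\end{align}

\subsection{Phase-insensitive displacement sensing}

We now turn to the amplitude $|\beta|$, with the phase unknown. Let $\cA$ be the optimal worst-case mean squared error of a single-shot estimate of $|\beta|$. In Sec.~\ref{sm:amp} we prove that
\begin{align}
\tfrac14\cE_d(\nb)\leq\cA\leq\cE_d(\nb). \label{eq:amp}
\end{align}
Heisenberg scaling again requires $N\geq\log_2\nb-O(1)$, and is reached by $\ket{\psi_{\rm opt}}$. For SDS states, the worst-case amplitude error is at least $e^{2z}/(16e)$, with $z$ as in Eq.~\ref{eq:SDS}.

Nothing is lost if the signal can be repeated. The mode's reduced state in Eq.~\ref{eq:opt} is diagonal in the Fock basis, so the quantum Fisher information matrix is $(8\expval{\hat n}+4)$ times the identity, exactly as for SDS states. Moreover, measuring $k$ and the phonon number $j$ gives the probabilities $c_k^2|\!\bra j\hat D(\beta)\ket k\!|^2$, which do not depend on the phase of $\beta$. The Fock state $\ket k$ contributes a Fisher information $8k+4$ about $|\beta|$~\cite{Wolf}. This measurement therefore attains $8\expval{\hat n}+4$ at finite amplitude and for every $N$. The single-spin and GHZ protocols of Ref.~\cite{Bond} give $4\expval{\hat n}$, in the limit $\beta\rightarrow0$.

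\section{Engineering single-shot sensors}

The optimal protocol requires general control of the spins and the mode. In this section we show that spin-dependent forces are enough to reach the Heisenberg limit asymptotically.

\subsection{Experimental protocols with spin-dependent forces}

We divide an even number $N$ of spins into two equal registers, with observables $\hat A_1$ and $\hat A_2$ that are diagonal in the $\hat\sigma^z$ basis. Resonant forces in quadrature on the two registers give
\begin{align}
\hat H=g\big[i(\hat a^\dagger-\hat a)\hat A_1-(\hat a^\dagger+\hat a)\hat A_2\big]. \label{eq:H}
\end{align}
Because $\hat A_1$ and $\hat A_2$ commute, evolution for a time $t_f$ is exactly $\hat D(\hat\alpha)$, with $\hat\alpha=s(\hat A_1+i\hat A_2)$ and $s=gt_f$. Starting from the vacuum, the occupation becomes $s^2\langle\hat A_1^2+\hat A_2^2\rangle$. Reversing the force after the signal gives
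\begin{align}
\hat D(-\hat\alpha)\hat D(\beta)\hat D(\hat\alpha)=\hat D(\beta)\,e^{2is(\beta_{\rm im}\hat A_1-\beta_{\rm re}\hat A_2)}. \label{eq:echo}
\end{align}
This is a two-quadrature form of the echo used in Refs.~\cite{Hempel,Gilmore}. The registers now hold precise values of the two components, modulo $\pi/s$. The mode is left in the coherent state $\ket\beta$, and heterodyne detection gives a coarse value $y$ that removes the ambiguity.

In the first protocol, $\hat A_1$ and $\hat A_2$ are the collective spins $\hat J_z$ of the two registers, and every spin starts along $x$. Then $\nb=s^2N/4$. After the echo we undo the rotation predicted by $y$, measure the transverse magnetization of each register, and use it to correct $y$. For every $\beta$ (Sec.~\ref{sm:product}),
\begin{align}
\MSE(\beta)\leq\frac1{4\nb}+\frac{80}{3}\frac{\nb^2}{N^2}. \label{eq:product}
\end{align}
This reaches the Heisenberg limit when $\nb\gg1$ and $N\gg\nb^{3/2}$, with no entangled spin state. For example, at $N=200$ and $\nb=4$ the bound is below $0.074$, more than $11$~dB under the SQL, while Eq.~\ref{eq:HL} gives $0.056$. In the same limit, the amplitude error tends to $1/(8\nb)$ whenever $|\beta|\gg\nb^{-1/2}$. If $|\beta|\leq R$ is known in advance, the mode need not be measured, and the constant $80/3$ is replaced by $64R^6/9$.

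The second protocol uses far fewer spins. We take $\hat A=\sum_{j=0}^{N/2-1}2^j\hat\sigma_j^z/2$ in each register, which has $L=2^{N/2}$ equally spaced eigenvalues $m$. Each register is prepared with amplitudes $\propto\cos^p[\pi(m+\delta)/L]$, where $2\leq p<L$ is an integer and $\delta$ is a known random offset. This state is a sum of $p+1$ product states, and generalizes the sine states of phase estimation~\cite{Buzek}. After the echo, each register is read out by a quantum Fourier transform. For every $\beta$ (Sec.~\ref{sm:binary}),
\begin{align}
\MSE(\beta)\leq\frac{1}{4\nb}\,\frac{4p^2}{4p^2-1}+\frac1{\nb^2W}+18(1+W)e^{-W},\qquad W=\frac{L^2}{8(2p+1)\nb}. \label{eq:binary}
\end{align}
Choosing $p=\lceil\ln\nb\rceil$ and the least $N$ with $W\geq2\ln\nb$ gives $\MSE\leq[1+o(1)]/(4\nb)$ with $N=\log_2\nb+O(\log\log\nb)$. Both the error and the number of spins are then optimal to leading order.

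\subsection{Speed limit}

First-order sideband drives have the form $\hat H(t)=\hat a^\dagger\hat B(t)+\hat a\hat B^\dagger(t)+\hat H_s(t)$, where $\hat B$ and $\hat H_s$ act on the spins. Suppose that $\|\hat B\|\leq gN$. This covers the squeezing protocol of Ref.~\cite{Bond}, and Eq.~\ref{eq:H} with collective spins. The Cauchy--Schwarz inequality gives $|d\expval{\hat n}/dt|\leq2gN\sqrt{\expval{\hat n}}$. Starting from the vacuum, and using Eq.~\ref{eq:HL},
\begin{align}
t_f\geq\frac{\sqrt{\expval{\hat n}}}{gN},\qquad\sup_\beta\MSE(\beta)\geq\frac1{4g^2N^2t_f^2+2}. \label{eq:speed}
\end{align}
For ions, $g=\eta\Omega/\sqrt N$, with $\eta$ the Lamb-Dicke parameter and $\Omega$ the Rabi frequency. Preparing a GHZ-type SDS state thus takes at least $\sinh z/(\eta\Omega\sqrt N)$. The exponential growth with $z$ seen numerically in Ref.~\cite{Bond} is therefore unavoidable, and the $1/\sqrt N$ scaling found there cannot be improved.

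Our second protocol can be run with the $L=N/2+1$ Dicke states of each register and $\hat A=\hat J_z$. Equation~\ref{eq:binary} is unchanged, and $t_f\leq\pi\sqrt{2(2p+1)\nb}/(gN)$. For $p=2$ and $W\geq2\ln\nb$, the error is asymptotically within $16/15$ of the Heisenberg limit, and $t_f$ is within a factor of ten of the speed limit. As in Ref.~\cite{Bond}, this time excludes the preparation of the initial spin state.

\section{Noisy displacement sensing}

\subsection{Spin dephasing}

The quantum Fisher information of GHZ-type SDS states is unaffected by spin dephasing~\cite{Bond}. A single-shot advantage cannot share this property. Fully dephased spins are a classical label, and Eq.~\ref{eq:N0} then applies.

Partial dephasing, however, can be tolerated. Let each spin lose coherence independently at a rate $\gamma_s$ during the total time $T$ of our first protocol. Equation~\ref{eq:product} then holds with $1/(4\nb)$ replaced by $e^{2\gamma_sT}/(4\nb)$ (Sec.~\ref{sm:product}). The penalty is independent of both $N$ and $\beta$. In the GHZ protocol of Ref.~\cite{Bond}, the contrast decays $N$ times faster and the Fisher information vanishes as $\beta\rightarrow0$. For repeated amplitude sensing, the number measurement on $\ket{\psi_{\rm opt}}$ depends only on populations, and retains $8\expval{\hat n}+4$ under any amount of spin dephasing.

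\subsection{Motional heating}

Heating at a rate $\kappa_b$, described by equal-rate jump operators $\hat a$ and $\hat a^\dagger$, is a Gaussian random displacement. If it acts for a time $t_w$ between preparation and readout, it adds to $\beta$ an independent term of variance $\nu=\kappa_bt_w$. The optimal errors are then exactly (Sec.~\ref{sm:range})
\begin{align}
\cB^{(\nu)}(\sigma)=\tau^2\,\cB\big(\sqrt{\sigma^2+\nu}\big)+\tau\nu,\qquad\cR^{(\nu)}=\cE_d(\nb)+\nu, \label{eq:heat}
\end{align}
where $\tau=\sigma^2/(\sigma^2+\nu)$. The state $\ket{\psi_{\rm opt}}$ thus remains optimal in the worst case at every heating rate.

For our first protocol we can also include heating during both force pulses and an initial thermal occupation $n_0$. With $\nb=s^2N/4$ now counting only the phonons added by the force, and $T=2t_f+t_w$,
\begin{align}
\sqrt{\MSE(\beta)}\leq\sqrt{\frac{e^{2\gamma_sT}}{4\nb}+\kappa_b\Big(t_w+\frac23t_f\Big)}+\sqrt{\frac{80}3}\Big(1+n_0+\frac23\kappa_bt_f\Big)^{3/2}\frac{\nb}{N}. \label{eq:noisy}
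\end{align}
The initial temperature enters only through the last term, which falls as ions are added.

\section{Conclusion and Outlook}

We have determined the smallest worst-case error with which one bosonic mode and $N$ spins can estimate a displacement in a single shot, with and without heating. The error falls as $2^{-N}$ until it meets the Heisenberg limit. The optimal states match the QCRB of SDS states, while improving the worst-case error of GHZ-type SDS states from at least $\nb/(4e)$ to about $1/(4\nb)$. Spin-dependent forces reach the same limit asymptotically, with a nearly minimal number of spins or with unentangled ones.

Several questions remain open. For $N\geq1$ and a finite prior width, our upper and lower bounds do not coincide, and the amplitude error $\cA$ is fixed only up to a factor of four. We have not determined the optimum for partially dephased spins, nor analyzed the echo under motional dephasing.

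Looking forward, our first protocol suits large Penning-trap crystals, where the single-quadrature echo~\cite{Gilmore} and separate control of two halves of the crystal~\cite{Makadia} have been demonstrated. Given separate forces on the two halves, such a crystal could measure the size and direction of individual kicks below the SQL.

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\section{Comparison to other reference states}

Table~\ref{tab} lists the QCRB and the worst-case single-shot error for joint estimation. The QCRB does not separate the non-classical states, while their single-shot errors range from order $\nb$ to order $1/\nb$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
Reference state & Resources & QCRB & $\sup_\beta\MSE(\beta)$\\
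\hline
Vacuum & 1 mode & $1/2$ & $1$\\
Fock or grid~\cite{Wolf,Duivenvoorden} & 1 mode & $1/(4\nb+2)$ & $\geq1$\\
SDS, GHZ spin state~\cite{Bond} & 1 mode, $N$ spins & $1/(4\nb+2)$ & $\geq\nb/(4e)$\\
Two-mode squeezed~\cite{Genoni} & 2 modes & $1/(4\nb+2)$ & $e^{-2r}$\\
$\ket{\psi_{\rm opt}}$ (this work) & 1 mode, $N$ spins & $1/(4\nb+2)$ & $\cE_{2^N}(\nb)$\\
\end{tabular}
\end{ruledtabular}
\caption{Reference states compared at actual occupation $\nb$. The two inequalities follow from Eqs.~\ref{eq:N0} and~\ref{eq:SDS}.}
\label{tab}
\end{table}

In the lower bounds below, we take the reference state to be pure for each label. This loses no generality, since a mixed state can be decomposed and the index added to the label. We write $\beta_1=\beta_{\rm re}$ and $\beta_2=\beta_{\rm im}$, and use the same subscripts for the components of other complex numbers. A complex Gaussian variable $u$ is always centered and isotropic, and its variance is $\Ex|u|^2$.

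\section{Heisenberg limit}\label{sm:HL}

Fix a label, with occupation $n$. Rounding the estimate changes the average error by an arbitrarily small amount, so it suffices to treat measurements $\{\hat M_x\}$ with finitely many outcomes. Let $\psi$ be the displaced state, $p_x=\bra\psi\hat M_x\ket\psi$ and $\hat a_\beta=\hat a-\beta$. With $\partial_\beta=(\partial_1-i\partial_2)/2$, the state obeys $\partial_\beta\rho=[\hat a_\beta^\dagger,\rho]$. Hence
\begin{align}
|\partial_\beta p_x|\leq\sqrt{p_x}\,\big(\|\hat M_x^{1/2}\hat a_\beta^\dagger\psi\|+\|\hat M_x^{1/2}\hat a_\beta\psi\|\big).
\end{align}
By Minkowski's inequality, the classical Fisher information matrix satisfies
\begin{align}
\Tr\bm F=4\sum_x\frac{|\partial_\beta p_x|^2}{p_x}\leq4\big(\sqrt{n+1}+\sqrt n\big)^2 .
\end{align}
The van Trees inequality~\cite{GillLevit} bounds the average error of component $j$ below by $1/(\bar F_{jj}+2/\sigma^2)$, where the bar is the prior average. The sum over $j$ is therefore at least
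\begin{align}
\frac4{\Tr\bar{\bm F}+4/\sigma^2}\geq\frac1{(\sqrt{n+1}+\sqrt n)^2+\sigma^{-2}} .
\end{align}
The last denominator is concave and increasing in $n$. Averaging over labels with Jensen's inequality gives Eq.~\ref{eq:HL}.

\section{Single-shot error of spin-dependent squeezed states}\label{sm:SDS}

We use a bound of Weiss--Weinstein type~\cite{WW}. For real $h$, the overlaps of an SDS state with its displaced copies are
\begin{align}
\langle\hat D(ih)\rangle=\sum_m|w_m|^2\exp\big(-\tfrac12h^2e^{-2\zeta m}\big),\qquad
\langle\hat D(h)\rangle=\sum_m|w_m|^2\exp\big(-\tfrac12h^2e^{2\zeta m}\big).
\end{align}
With $z$ as in Eq.~\ref{eq:SDS}, at least half of the weight has $\zeta m\geq z$, or at least half has $\zeta m\leq-z$. Along one axis $j$, the overlap is thus at least $\frac12\exp(-\frac12h^2e^{-2z})$.

Let $P(\tilde\beta,\beta)$ be the joint density of the estimate and the signal. Let $P'$ be the same function with $\beta$ shifted by $h$ along axis $j$, and set $\varepsilon=\tilde\beta_j-\beta_j$. The average error $\cB_j$ of this component obeys
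\begin{align}
2\cB_j=\int\big[P\varepsilon^2+P'(\varepsilon-h)^2\big]\geq h^2\int\frac{PP'}{P+P'}\geq\frac{h^2}2\Big(\int\sqrt{PP'}\Big)^2 .
\end{align}
The first inequality minimizes over $\varepsilon$, and the second is Cauchy--Schwarz. A measurement cannot decrease the fidelity of two states, and the two shifted priors have overlap $e^{-h^2/(4\sigma^2)}$. Therefore
\begin{align}
\cB_j\geq\frac{h^2}{16}e^{-Kh^2},\qquad K=e^{-2z}+\tfrac12\sigma^{-2}. \label{eq:Bj}
\end{align}
Setting $h^2=1/K$ gives Eq.~\ref{eq:SDS}. For GHZ spin states, $\sigma\rightarrow\infty$ and $e^{2z}\geq4\nb$ give the worst-case bound $\nb/(4e)$.

\section{EPR correlations at bounded Schmidt rank}\label{sm:EPR}

Suppose that a state of two modes $\hat a$ and $\hat b$ has finite occupations, has $\langle\hat a^\dagger\hat a\rangle\leq\nb$, and is a mixture of pure states of Schmidt rank at most $d$. We show that
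\begin{align}
\Delta\equiv\big\langle(\hat a-\hat b^\dagger)^\dagger(\hat a-\hat b^\dagger)\big\rangle\geq\cE_d(\nb). \label{eq:EPR}
\end{align}
The rearrangement at its core is due to Ref.~\cite{Giedke}. We include a proof because we also need the occupation constraint and an intermediate step.

Consider first a pure state $\sum_kc_k\ket{u_k}\ket{v_k}$ with $c_0\geq c_1\geq\dots$. Extend $\{u_k\}$ and $\{v_k\}$ to orthonormal bases, with $c_k=0$ on the added vectors. Write $a_{jk}=\bra{u_j}\hat a\ket{u_k}$ and $b_{jk}=\bra{v_j}\hat b\ket{v_k}$. Then
\begin{align}
\Delta=\tfrac12\langle\hat a^\dagger\hat a+\hat a\hat a^\dagger\rangle+\tfrac12\langle\hat b^\dagger\hat b+\hat b\hat b^\dagger\rangle-2\,\mathrm{Re}\sum_{j,k}c_jc_k\,a_{jk}b_{jk}.
\end{align}
Using $2|a_{jk}b_{jk}|\leq|a_{jk}|^2+|b_{jk}|^2$, we obtain $\Delta\geq(G_a+G_b)/2$, where
\begin{align}
G_a=\sum_{j,k}(c_j-c_k)^2|a_{jk}|^2
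\end{align}
and $G_b$ is defined likewise. For $j<k$, the ordering gives $(c_j-c_k)^2\geq\sum_{l=j}^{k-1}(c_l-c_{l+1})^2$. For each $l$ with $c_l>0$, the commutation relation gives
\begin{align}
\sum_{j\leq l<k}|a_{jk}|^2=\sum_{j\leq l}\|\hat a^\dagger u_j\|^2-\sum_{j,k\leq l}|a_{jk}|^2\geq\sum_{j\leq l}\big(\|\hat a^\dagger u_j\|^2-\|\hat au_j\|^2\big)=l+1 .
\end{align}
Dropping the terms with $j>k$, we find
\begin{align}
G_a,\ G_b\geq\sum_l(l+1)(c_l-c_{l+1})^2. \label{eq:G}
\end{align}
Any $l+1$ orthonormal vectors have total occupation at least $0+1+\dots+l$. Summation by parts therefore gives $\langle\hat a^\dagger\hat a\rangle\geq\sum_kkc_k^2$, so the right side of Eq.~\ref{eq:G} is at least $\cE_d(\langle\hat a^\dagger\hat a\rangle)$.

In terms of $p_k=c_k^2$, the objective in Eq.~\ref{eq:E} is $\sum_k[(2k+1)p_k-2(k+1)\sqrt{p_kp_{k+1}}]$. It is convex and the constraints are linear, so $\cE_d$ is convex and non-increasing. Jensen's inequality extends the bound to mixtures, which proves Eq.~\ref{eq:EPR}.

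\section{Lower bound for multi-parameter sensing}\label{sm:main}

Take any protocol with finite average error $\cB$ at prior width $\sigma>1$. We construct from it a state that satisfies the hypotheses of Eq.~\ref{eq:EPR} and has
\begin{align}
\Delta=(1-\sigma^{-4})\,\cB+\sigma^{-2}. \label{eq:key}
\end{align}
This proves the lower bound in Eq.~\ref{eq:main}. Letting $\sigma\rightarrow\infty$ gives $\cR\geq\cE_d(\nb)$, and the measurement of $\ket{\psi_{\rm opt}}$ in the main text gives the reverse inequality.

\subsection{Construction}

Alice holds the mode $\hat a$ of the reference state, Bob holds the spins, and both know the label. Choose $C,S>0$ with $C^2-S^2=1$ and $C^2+S^2=\sigma^2$. Each party locally prepares a two-mode squeezed state from vacuum modes $\hat v_1,\dots,\hat v_4$,
\begin{align}
\text{Alice:}\quad&\hat a_1=C\hat v_1+S\hat v_2^\dagger,\qquad\hat a_2=C\hat v_2+S\hat v_1^\dagger,\\
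\text{Bob:}\quad&\hat b_1=C\hat v_3+S\hat v_4^\dagger,\qquad\hat b_2=C\hat v_4+S\hat v_3^\dagger .
\end{align}
They then proceed as follows, with $\Gamma=2CS/\sigma^2$, so that $\Gamma^2=1-\sigma^{-4}$.
\begin{enumerate}
\item Alice measures the normal operator $\hat y=\hat a+\hat a_2^\dagger$, as in teleportation~\cite{BK}, and sends the outcome $y$ to Bob.
\item Bob displaces $\hat b_1$ by $y$. He applies the protocol's measurement to this mode and the spins, and obtains $\tilde\beta$.
\item Using displacements and a $\pi$ phase shift, they form the modes
\begin{align}
\hat a'=\hat a_1-\frac SC\,y,\qquad\hat b'^\dagger=-\Big(\hat b_2^\dagger+\frac SC\,y-\Gamma\tilde\beta\Big).
\end{align}
\end{enumerate}

\subsection{Schmidt rank and occupation}

Given the label and $y$, the state of $\hat a'$ and the spins is pure, and its Schmidt rank is at most $d$. Bob's operations form a channel from the spins to $\hat b'$, and no Kraus operator of this channel can raise the rank. The state of $\hat a'$ and $\hat b'$ is therefore a mixture of states of Schmidt rank at most $d$.

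Substituting for $\hat y$ gives $\hat a'=(\hat v_1-S\hat a)/C$. Hence $\langle\hat a'^\dagger\hat a'\rangle=(S/C)^2\langle\hat a^\dagger\hat a\rangle\leq\nb$. The occupation of $\hat b'$ is finite because $y$ and $\tilde\beta$ have finite second moments.

\subsection{EPR variance}

Define the normal operators $\hat u=\hat b_1+\hat a_2^\dagger$ and $\hat Z=\hat a_1+\hat b_2^\dagger$. They act on different modes, and neither involves the reference state. In terms of the vacuum modes,
\begin{align}
\hat u=C\hat X+S\hat Y,\qquad\hat Z=C\hat Y+S\hat X,\qquad\hat X=\hat v_3+\hat v_2^\dagger,\qquad\hat Y=\hat v_1+\hat v_4^\dagger .
\end{align}
The outcomes $X$ and $Y$ are independent complex Gaussians of unit variance. Thus $u$ and $Z$ each have variance $\sigma^2$, and $\Ex[Zu^*]=2CS$. It follows that $Z=\Gamma u+w$, where $w$ is a complex Gaussian independent of $u$, with variance $\sigma^2(1-\Gamma^2)=\sigma^{-2}$.

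In the Heisenberg picture, the mode that Bob measures is
\begin{align}
\hat b_1+\hat y=\hat a+\hat u .
\end{align}
Its Weyl operators are $\hat D_a(\xi)\,e^{\xi\hat u^\dagger-\xi^*\hat u}$. These are also the Weyl operators of $\hat a$ after a displacement controlled by $\hat u$. Weyl operators generate all bounded operators on a mode, so the two descriptions agree on every element of Bob's measurement. Conditioned on $(u,Z)$, the outcome $\tilde\beta$ is therefore distributed as in the original protocol with signal $\beta=u$.

Since $u$ has the prior distribution, $\Ex|u-\tilde\beta|^2=\cB$. Moreover, $w$ is independent of the pair $(u,\tilde\beta)$. Finally, $\hat a'-\hat b'^\dagger=\hat Z-\Gamma\tilde\beta$, so
\begin{align}
\Delta=\Ex\big|\Gamma(u-\tilde\beta)+w\big|^2=\Gamma^2\cB+\sigma^{-2},
\end{align}
which is Eq.~\ref{eq:key}.

\section{Optimal reference states}\label{sm:poly}

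The problem in Eq.~\ref{eq:E} is convex in $p_k$, so for $\nb>0$ the occupation constraint can be imposed with a Lagrange multiplier. We write the multiplier as $(1-q)^2/q$ with $0<q\leq1$. The minimizer is then the lowest eigenvector of the tridiagonal problem
\begin{align}
\big[k(q+q^{-1})+1\big]c_k-(k+1)c_{k+1}-kc_{k-1}=\lambda c_k,\qquad c_d=0, \label{eq:rec}
\end{align}
which is positive by the Perron--Frobenius theorem.

For $q=1$ this is the Laguerre recurrence, so $c_k\propto L_k(\lambda)$ with $L_d(\lambda)=0$. For $q<1$, the Meixner polynomials $M_k(x)=M_k(x;1,q^2)$ obey~\cite{KLS}
\begin{align}
(q^2-1)xM_k=q^2(k+1)M_{k+1}-[k+(k+1)q^2]M_k+kM_{k-1}.
\end{align}
Thus $c_k\propto q^kM_k(x)$ solves Eq.~\ref{eq:rec} with $\lambda=1-q+(q^{-1}-q)x$. If $x(q)$ is the smallest zero of $M_d$, Lagrange duality gives
\begin{align}
\cE_d(\nb)=\sup_{0<q<1}\Big[1-q+(q^{-1}-q)\,x(q)-\nb\,\frac{(1-q)^2}q\Big].
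\end{align}

We next derive Eq.~\ref{eq:Laguerre}. The zeros of $L_d(x)=1-dx+\dots$ are positive and their reciprocals sum to $d$, so $\cE_d\geq x_d\geq1/d$. The trial vector $c_k\propto d-k$ gives $x_d\leq3/(2d+1)$. The limit $L_d(x/d)\rightarrow J_0(2\sqrt x)$~\cite{Szego} gives $d\,x_d\rightarrow j_0^2/4$, where $j_0$ is the first zero of the Bessel function $J_0$.

For Eq.~\ref{eq:conv}, the lower bound is Eq.~\ref{eq:HL}. For the upper bound, take the unnormalized vector $c_k=q^k-q^d$ with $q=\tanh r$. Its weights are those of a geometric distribution of mean $\nb$ multiplied by a non-increasing function, so its occupation is at most $\nb$. Furthermore,
\begin{align}
\sum_{k<d}(k+1)(c_k-c_{k+1})^2\leq\frac1{(1+q)^2},\qquad
\sum_{k<d}c_k^2\geq\sum_{k\geq0}\big(q^{2k}-2q^{k+d}\big)\geq\frac{1-4q^d}{1-q^2},
\end{align}
where the terms added for $k\geq d$ are negative. The ratio gives Eq.~\ref{eq:conv}, because $(1-q)/(1+q)=e^{-2r}$ and $q^d\leq e^{-d/(2\nb+2)}$.

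\section{Finite range and heating}\label{sm:range}

We first record a tail bound. A centered real Gaussian $Y$ of variance $\Sigma/2$ has $\Pr(|Y|\geq h)\leq e^{-h^2/\Sigma}$, and integration gives
\begin{align}
\Ex\big[Y^2;\,|Y|\geq h\big]\leq(h^2+\Sigma)\,e^{-h^2/\Sigma}. \label{eq:tail}
\end{align}

To prove Eq.~\ref{eq:grid}, prepare a two-mode squeezed state of $\hat a$ and $\hat b$ with occupation $\nb$ per mode. Measuring $\hat a-\hat b^\dagger$ after the signal would give $Y=\beta+\xi$, where $\xi$ is a complex Gaussian of variance $e^{-2r}$. Let $\Lambda=\sqrt{\pi d}$, and define
\begin{align}
\hat S_1=e^{\pi i(\hat b+\hat b^\dagger)/\Lambda},\qquad\hat S_2=e^{\pi(\hat b-\hat b^\dagger)/\Lambda}.
\end{align}
These commute up to the phase $e^{\pm2\pi i/d}$. Their $d$th powers are the stabilizers of a $d$-dimensional grid code~\cite{GKP}, and commute with both $\hat S_1$ and $\hat S_2$.

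Before the signal, we measure the two stabilizers, keep the outcome as the label, and store the $d$-dimensional code space in the spins. This leaves the average occupation of $\hat a$ unchanged. After the signal, we measure the commuting unitaries $e^{2\pi iY_1/\Lambda}$ and $e^{2\pi iY_2/\Lambda}$. They involve $\hat b$ only through $\hat S_1$ and $\hat S_2$, so they act on the stored qudit, and the earlier measurement does not affect their statistics. We thus obtain $Y'$, the value of $Y$ reduced modulo $\Lambda$ to the centered square.

Let $\mu=\sigma^2/\Sigma$ and $\tilde\beta=\mu Y'$. The variable $\beta-\mu Y$ is independent of $Y$ and has variance $\cB_\infty$, so the average error is $\cB_\infty+\mu^2\Ex|Y-Y'|^2$. Each $|Y_j-Y_j'|$ vanishes when $|Y_j|<\Lambda/2$, and is otherwise at most $2|Y_j|$. Equation~\ref{eq:tail} with $h=\Lambda/2$ then gives Eq.~\ref{eq:grid}.

For Eq.~\ref{eq:Nstar}, suppose that $\cB\leq2\cB_\infty$. Then Eq.~\ref{eq:main} gives
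\begin{align}
\frac1d\leq\cE_d(\nb)\leq\cB+\sigma^{-2}\leq\frac1{2\nb}+\frac1{\sigma^2},
\end{align}
and so $d\geq\frac23\min(\nb,\sigma^2)$. Conversely, if $\sigma^2\geq\nb$, then $d=O_\epsilon(\nb)$ suffices by Eqs.~\ref{eq:main} and~\ref{eq:conv}. If $\sigma^2<\nb$, then $\Sigma\leq2\sigma^2$ and $\cB_\infty\geq1/(4\nb+3)$, so $d=O_\epsilon(\sigma^2\ln\nb)$ suffices by Eq.~\ref{eq:grid}.

With heating, the mode is displaced by a complex Gaussian $\beta'$ of variance $\sigma^2+\nu$. We can write $\beta=\tau\beta'+w$, where $w$ has variance $\tau\nu$ and is independent of $\beta'$, and hence of the outcome. Estimating $\beta$ is therefore equivalent to estimating $\tau\beta'$, which gives the first part of Eq.~\ref{eq:heat}. The limit $\sigma\rightarrow\infty$ gives $\cR^{(\nu)}\geq\cE_d+\nu$, and the measurement of $\ket{\psi_{\rm opt}}$ attains this value.

\section{Phase-insensitive amplitude estimation}\label{sm:amp}

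The upper bound in Eq.~\ref{eq:amp} follows from $\big||\tilde\beta|-|\beta|\big|\leq|\tilde\beta-\beta|$. For the lower bound we use that, for real $h>0$ and complex $\varepsilon$,
\begin{align}
0\leq|h+\varepsilon|-h-\mathrm{Re}\,\varepsilon\leq\frac{|\varepsilon|^2}{2h}. \label{eq:lin}
\end{align}
Take an amplitude protocol with worst-case error $\cA$. After the signal, apply a known displacement $h$ or $ih$, run the measurement, and subtract $h$ from the result. By Eq.~\ref{eq:lin}, this estimates $\beta_1$ or $\beta_2$ with average error $\cB_j\leq\cA+o(1)$ as $h\rightarrow\infty$. Both estimates use the same reference state. For SDS states, Eq.~\ref{eq:Bj} with $\sigma\rightarrow\infty$ now gives the bound $e^{2z}/(16e)$.

For a general protocol, we run the construction of Sec.~\ref{sm:main} with either of the two measurements. Let $\hat Q_1$ and $\hat Q_2$ be the real and imaginary parts of $\hat a'$. Given the label and $y$, a Naimark dilation represents $Z_j-\Gamma\tilde\beta_j$ as $\hat Q_j-\hat O_j$, with $\hat O_j$ a Hermitian operator on Bob's side. As before,
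\begin{align}
\big\langle(\hat Q_j-\hat O_j)^2\big\rangle=\Gamma^2\cB_j+\tfrac12\sigma^{-2}. \label{eq:steer}
\end{align}
The conditional state of $\hat a'$ and Bob's systems is pure, with at most $d$ nonzero Schmidt coefficients $c_k$. In the Schmidt bases, the $(k,l)$ and $(l,k)$ components of $(\hat Q-\hat O)\ket\psi$ contribute
\begin{align}
|c_lQ_{kl}-c_kO_{lk}|^2+|c_kQ_{kl}-c_lO_{lk}|^2\geq\frac{(c_k^2-c_l^2)^2}{c_k^2+c_l^2}|Q_{kl}|^2\geq(c_k-c_l)^2|Q_{kl}|^2,
\end{align}
where we minimized over $O_{lk}$. We sum over pairs and use $|(Q_1)_{kl}|^2+|(Q_2)_{kl}|^2=(|a'_{kl}|^2+|a'_{lk}|^2)/2$. This gives $\sum_j\|(\hat Q_j-\hat O_j)\psi\|^2\geq G_{a'}/2$. After averaging over the label and $y$, Eqs.~\ref{eq:G} and~\ref{eq:steer} yield
\begin{align}
\Gamma^2(\cB_1+\cB_2)+\sigma^{-2}\geq\tfrac12\cE_d(\nb).
\end{align}
Taking $h\rightarrow\infty$ and then $\sigma\rightarrow\infty$ gives $\cA\geq\cE_d(\nb)/4$.

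\section{Measurement protocols}

\subsection{Unentangled spins}\label{sm:product}

Spin dephasing commutes with every factor in Eq.~\ref{eq:echo}, so its only effect is to shorten each Bloch vector by $\lambda=e^{-\gamma_sT}$. Heterodyne detection gives $y=\beta+\xi$, where $\xi$ is a complex Gaussian of unit variance.

After the feedback rotation, the $N/2$ spins that record $\beta_j$ are independent, and each is rotated by an angle $\pm2s\xi_j$. Let $\bar X_j$ be the mean of their $\pm1$ outcomes along the transverse axis. We choose its sign so that $\Ex[\bar X_j|\xi]=-\lambda\sin(2s\xi_j)$, and we set $\tilde\beta_j=y_j+\bar X_j/(2s\lambda)$. Then
\begin{align}
\tilde\beta_j-\beta_j=\Big[\xi_j-\frac{\sin(2s\xi_j)}{2s}\Big]+\frac{\bar X_j-\Ex[\bar X_j|\xi]}{2s\lambda}. \label{eq:err}
\end{align}
The second term has zero conditional mean, and variance at most $1/(2s^2\lambda^2N)=1/(8\nb\lambda^2)$. The first is at most $\frac23s^2|\xi_j|^3$ in magnitude, and $\Ex\xi_j^6=15/8$. Summing over $j$,
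\begin{align}
\MSE(\beta)\leq\frac1{4\nb\lambda^2}+\frac53s^4,
\end{align}
which gives Eq.~\ref{eq:product} since $s^2=4\nb/N$. If the mode is not measured, we set $y=0$, so that $\xi=-\beta$. The last term is then at most $\frac49s^4R^6$.

For the amplitude, let $\varepsilon=\tilde\beta-\beta$. Its two components are independent and identically distributed, with zero mean. Equation~\ref{eq:lin} therefore bounds the root-mean-square error of $|\tilde\beta|$ by $\sqrt{\MSE/2}+\sqrt{\Ex|\varepsilon|^4}/(2|\beta|)$. For $\lambda=1$ and $N\geq\nb^{3/2}$, Eq.~\ref{eq:err} gives $\Ex|\varepsilon|^4=O(\nb^{-2})$, so the second term is negligible when $|\beta|\gg\nb^{-1/2}$.

Heating is a sequence of independent kicks $d\chi$ with $\Ex|d\chi|^2=\kappa_b\,dt$. Let $f(t)\hat\alpha$ be the spin-dependent displacement at time $t$, so that $f$ rises linearly to one, stays there for a time $t_w$, and falls linearly to zero. By Eq.~\ref{eq:echo}, the spins record $\beta+\chi_s$ with $\chi_s=\int f\,d\chi$, while the mode records $\beta+\int d\chi$. The variance of $\chi_s$ is $\kappa_b(t_w+2t_f/3)$.

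Equation~\ref{eq:err} thus acquires the extra term $\chi_{s,j}$. The variable $\xi=y-\beta-\chi_s$ is now a complex Gaussian of variance $1+n_0+2\kappa_bt_f/3$. The spin noise is uncorrelated with $\chi_s$, and separating off the term in square brackets with Minkowski's inequality gives Eq.~\ref{eq:noisy}.

\subsection{Phase estimation}\label{sm:binary}

Let $F(x)\propto\cos^p(\pi x/L)$ for $|x|\leq L/2$, and zero otherwise, with $\int F^2=1$. For each register we draw $\delta$ uniformly from $[-\frac12,\frac12]$ and prepare $\sum_mF(m+\delta)\ket m$, where $m=-(L-1)/2,\dots,(L-1)/2$. This state is normalized, because on its support $F^2$ is a trigonometric polynomial of period $L$ and degree $p<L$. In the force we replace $\hat A$ by $\hat A+\delta$, which adds a known displacement.

Let $V_p$ be the variance of the density $\propto\cos^{2p}x$ on $|x|\leq\pi/2$. Two integrations by parts give $V_{p-1}-V_p=1/(2p^2)$, and $V_0=\pi^2/12$. Hence $V_p=\frac12\sum_{k>p}k^{-2}\leq1/(2p+1)$. The mean occupation is $2s^2(L/\pi)^2V_p$, which is at most $\nb$ if we choose
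\begin{align}
s^2=\frac{\pi^2(2p+1)\nb}{2L^2}. \label{eq:s}
\end{align}
For $L=N/2+1$, the time $t_f=s/g$ obeys the bound quoted in the main text.

A Fourier transform with a uniformly random phase offset implements the canonical phase measurement. Its error $\theta$ has density $|\sum_mF(m+\delta)e^{-im\theta}|^2/(2\pi)$. By Parseval's identity, the average of this density over $\delta$ is $\sum_l|\tilde F(\theta+2\pi l)|^2/(2\pi)$, where $\tilde F$ is the Fourier transform of $F$. We may therefore treat $\theta$ as a real variable of density $|\tilde F|^2/(2\pi)$, known modulo $2\pi$. Wallis' integrals give
\begin{align}
\Ex\theta^2=\int F'^2=\frac{\pi^2}{L^2}\frac{p^2}{2p-1},\qquad
\Ex\theta^4=\int F''^2=\frac{\pi^4}{L^4}\frac{p^3(3p-4)}{(2p-1)(2p-3)}\leq3(\Ex\theta^2)^2 .
\end{align}
Each register thus yields $\beta_j+\varepsilon$ modulo $\Lambda=\pi/s$, with $\varepsilon=\pm\theta/(2s)$. By Eq.~\ref{eq:s},
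\begin{align}
v\equiv\Ex\varepsilon^2=\frac{p^2}{2\nb(4p^2-1)}\leq\frac2{15\nb},\qquad\Lambda^2=16W .
\end{align}

We take $\tilde\beta_j$ to be the representative nearest to $y_j=\beta_j+\xi_j$, so the error never exceeds $|\xi_j|+\Lambda/2$. There are three cases.
\begin{enumerate}
\item[(i)] If $|\xi_j|$ and $|\varepsilon|$ are both below $\Lambda/4$, the error equals $\varepsilon$. This contributes at most $v$.
\item[(ii)] If $|\xi_j|<\Lambda/4\leq|\varepsilon|$, the error is at most $3\Lambda/4$. By Markov's inequality, this contributes at most $144\,\Ex\varepsilon^4/\Lambda^2\leq27v^2/W$.
\item[(iii)] If $|\xi_j|\geq\Lambda/4$, the error is at most $3|\xi_j|$. By Eq.~\ref{eq:tail} with $\Sigma=1$, this contributes at most $9(1+W)e^{-W}$.
\end{enumerate}
Adding the three cases for both components, and using $54v^2\leq\nb^{-2}$, gives Eq.~\ref{eq:binary}.

\end{document}
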